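\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmH}{Theorem H}

\def \rn {\mathbb{R}^4}
\def \nn {\mathbb{N}}
\def \vphi {\varphi}
\def \eps {\varepsilon}
\def \Ob {\overline{\Omega}}

\title[Limiting measures for a fourth order equation]{Concentration for the fourth order Liouville equation:\\ all the limiting measures, without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We consider solutions with bounded energy to
$$\Delta^2u_k=V_ke^{4u_k},\qquad V_k\to1,$$
on a ball, or on any bounded convex domain, of $\rn$. Robert proved that when radial solutions blow up, the measures $V_ke^{4u_k}dx$ accumulate only at $\alpha\delta_0$ with $0\le\alpha\le16\pi^2$. We determine all the possible limits when no symmetry is assumed. For coefficients bounded in $C^1$, we prove that three necessary conditions found by Hyder are sufficient, even with $V_k\equiv1$. For coefficients that converge only in $C^0$, or in every $C^{0,\gamma}$ with $\gamma<1$, the first of these conditions is by itself necessary and sufficient. We also show that the energy bound can be removed from Robert's theorem.
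\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded domain of $\rn$, $B$ is the open unit ball, and $\Delta=-\sum\partial_{ii}$. We are given continuous functions $V_k$ with
\begin{equation}\label{hyp:V}
\lim_{k\to+\infty}V_k=1\hbox{ in }C^0_{loc}(\Omega),
\end{equation}
and we study solutions $u_k\in C^4(\Omega)$ of
$$\Delta^2u_k=V_ke^{4u_k}\eqno{(E)}$$
with bounded energy:
\begin{equation}\label{hyp:nrj}
\sup_k\int_\Omega e^{4u_k}\,dx<+\infty .
\end{equation}
The sequence \emph{blows up} if none of its subsequences converges in $C^3_{loc}(\Omega)$. Our aim is to list all the limits of the measures $V_ke^{4u_k}dx$ along such sequences. Convergence of measures is tested against $C^0_c(\Omega)$.

The first examples come from dilations. If
\begin{equation}\label{eq:entire}
\Delta^2v=e^{4v}\hbox{ in }\rn,\qquad e^{4v}\in L^1(\rn),
\end{equation}
then $v(kx)+\ln k$ solves $(E)$ with $V_k\equiv1$ and concentrates at the origin. By a theorem of Lin \cite{lin}, the solutions of \eqref{eq:entire} with $v=o(|x|^2)$ at infinity are the translates and dilates of $\ln\frac{\sqrt{96}}{\sqrt{96}+|x|^2}$, and their energy is $16\pi^2$. We call them \emph{logarithmic bubbles}. The other solutions, the \emph{quadratic bubbles}, have smaller energy, and every value in $(0,16\pi^2)$ occurs (Chang-Chen \cite{changchen}, Wei-Ye \cite{weiye}).

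\medskip\noindent For the second order equation in dimension two, the limits are quantized sums of Dirac masses (Br\'ezis-Merle \cite{bm}, Li-Shafrir \cite{ls}), and several bubbles may collapse to one point (Chen \cite{chen}). For $(E)$, quantization holds under additional bounds on $\Delta u_k$ (Robert \cite{r2}, Martinazzi \cite{mar}). Without such bounds, a complete answer was given by Robert \cite[Theorem 1.1]{r1} in the radial case. If $\Omega=B$ and the $u_k$ are radial and blow up, then along a subsequence
$$V_ke^{4u_k}dx\rightharpoonup\alpha\delta_0\quad\hbox{with }0\le\alpha\le16\pi^2 .$$
Every such $\alpha$ occurs, and if $\alpha>0$ the energy is carried by a single bubble.

\medskip\noindent Non-radial solutions may blow up along a hypersurface, as Adimurthi, Robert and Struwe \cite{ars} discovered. Let us call a \emph{pair} any couple $(\vphi,\mu)$ where $\vphi$ is biharmonic on $\Omega$, $\vphi\le0$, $\vphi\not\equiv0$, and $\mu$ is a finite nonnegative measure on $\Omega$. A sequence satisfying \eqref{hyp:V}, $(E)$ and \eqref{hyp:nrj} \emph{realizes} the pair if, for some $\beta_k\to+\infty$,
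$$\frac{u_k}{\beta_k}\to\vphi\hbox{ in }L^1_{loc}(\Omega)\qquad\hbox{and}\qquad V_ke^{4u_k}dx\rightharpoonup\mu .$$
Such a sequence blows up. Consider the following conditions on a pair.

\smallskip
(A) The restriction of $\mu$ to $\{\vphi<0\}$ is a finite, possibly empty, sum of Dirac masses with weights in $16\pi^2\nn$.

(B) $\nabla\vphi=0$ on the support of $\mu$.

(C) $\mu(\{x\})\le16\pi^2$ at every point $x$ where $D^2\vphi(x)$ is negative definite.

\smallskip\noindent The strongest general restrictions we know of are due to Hyder \cite[Section 1]{hyder}, who refined the analysis of \cite{ars}. In dimension four they read as follows.

\begin{thmH}[\cite{ars,hyder}]
Every blowing-up sequence satisfying \eqref{hyp:V}, $(E)$ and \eqref{hyp:nrj} has a subsequence that realizes a pair. Every realized pair satisfies {\rm(A)}. If $(V_k)$ is bounded in $C^1_{loc}(\Omega)$, it also satisfies {\rm(B)} and {\rm(C)}.
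\end{thmH}

Less was known about existence. Hyder, Iula and Martinazzi \cite{him} constructed solutions that blow up on the zero set of a given $\vphi$, with prescribed total energy below $8\pi^2$, or with larger energy in radial settings. They asked whether this kind of blow-up can coexist with concentration at isolated points, and whether a logarithmic bubble can be glued to a quadratic one. Hyder and Martinazzi \cite{hm} obtained coexistence for radial solutions in dimensions at least six. They raised the non-radial problem, already in dimension four, and asked whether the concentration points must be critical for $\vphi$, must satisfy a balancing condition, or can be prescribed at will \cite[Section 9]{hm}. Examples with mass above $16\pi^2$ at a point where $D^2\vphi=0$ are discussed in \cite{hyder}.

\medskip\noindent Our main result says that there is no restriction besides those of Theorem H.

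\begin{thm}\label{thm:main}
Let $\Omega\subset\rn$ be a bounded convex domain, for instance $B$, and let $(\vphi,\mu)$ be a pair. The following are equivalent.

\smallskip
(i) The pair is realized by a sequence for which $(V_k)$ is bounded in $C^1_{loc}(\Omega)$.

(ii) Conditions {\rm(A)}, {\rm(B)} and {\rm(C)} hold.

(iii) For every sequence of positive functions $V_k\in C^1(\Ob)$ converging uniformly to $1$, and in particular for $V_k\equiv1$, there are solutions of $(E)$ that realize the pair and satisfy $\int_\Omega V_ke^{4u_k}dx\to\mu(\Omega)$.
\end{thm}

Under the sole assumption \eqref{hyp:V}, which is that of \cite{r1}, the answer is different. The change takes place exactly at one derivative.

\begin{thm}\label{thm:C0}
Let $\Omega\subset\rn$ be a bounded convex domain and let $(\vphi,\mu)$ be a pair. The following are equivalent.

\smallskip
(i) The pair is realized by some sequence.

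(ii) Condition {\rm(A)} holds.

(iii) The pair is realized by a sequence such that $V_k\in C^\infty(\Ob)$ and $V_k\to1$ in $C^{0,\gamma}(\Ob)$ for all $\gamma\in(0,1)$.
\end{thm}

In both theorems, $(i)\Rightarrow(ii)$ is Theorem H and $(iii)\Rightarrow(i)$ is trivial. Our contribution is $(ii)\Rightarrow(iii)$. It answers the above questions in dimension four: with H\"older coefficients the concentration points are arbitrary, and with constant coefficients they are arbitrary critical points of $\vphi$, subject to no balancing condition.

Convexity is used only to reduce to a function $\vphi$ defined beyond $\partial\Omega$. For an arbitrary domain $\Omega$, the proof gives $(ii)\Rightarrow(iii)$ on every subdomain $\Omega'\subset\subset\Omega$. We do not know whether $\Omega'=\Omega$ is allowed for every bounded domain. For Theorem \ref{thm:main} it is not allowed on $\rn$, by Lin's theorem.

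\medskip\noindent Our last result strengthens the radial theorem itself.

\begin{thm}\label{thm:radial}
Let $(V_k)$ satisfy \eqref{hyp:V} on $B$ and let $u_k\in C^4(B)$ be radial solutions of $(E)$. For all $\delta\in(0,1)$ there is a constant $C(\delta)$, depending only on $\delta$, such that
$$\limsup_{k\to+\infty}\int_{B_\delta(0)}V_ke^{4u_k}\,dx\le C(\delta).$$
Consequently, \cite[Theorem 1.1]{r1} holds without its assumption on the energy.
\end{thm}

The proof of Theorems \ref{thm:main} and \ref{thm:C0} has two parts. A degree argument first realizes certain \emph{regular} pairs, by gluing quadratic bubbles at the zeros of $\vphi$ to clusters of logarithmic bubbles elsewhere. It is related to the constructions with boundary conditions of \cite{bdop,cmm}, and it removes Lagrange multipliers by a Pohozaev identity, in the spirit of \cite{pwy}. We then show that regular pairs are dense. This rests on an approximation theorem of Runge type, which holds because the zero set of a nonpositive biharmonic function encloses no region. That property fails for the triharmonic function $-(1-|x|^2)^2$, and we do not treat higher dimensions.

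\medskip\noindent Section \ref{sec:ex} contains examples. In Section \ref{sec:prel} we study three limit problems. Regular pairs are realized in Section \ref{sec:reg}, and Theorems \ref{thm:main} and \ref{thm:C0} are proved in Section \ref{sec:gen}. Theorem \ref{thm:radial} is proved in Section \ref{sec:rad}. The letters $c$ and $C$ stand for positive constants that may vary, and $\deg$ is the Leray-Schauder degree.

\section{Examples of non-radial blow-up}\label{sec:ex}

In this section $\Omega=B$ and $V_k\equiv1$. The assertions follow from Theorem \ref{thm:main}, except for the last example, which follows from Section \ref{sec:reg}.

\subsection{Any energy at one point}
The polynomial
\begin{equation}\label{def:qstar}
q_\star(x)=-x_1^4-3(1-x_1^2)x_2^2-3x_3^2-3x_4^2
\end{equation}
is biharmonic and negative on $B\setminus\{0\}$. It satisfies $q_\star\le-c|x|^4$ near $0$ and $D^2q_\star(0)e_1=0$. Hence $(q_\star,\alpha\delta_0)$ is realized for every $\alpha\in[0,+\infty)$. In particular, Theorem \ref{thm:radial} fails without symmetry.

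\subsection{Radial functions $\vphi$}
For $\vphi=-|x|^2$, the possible measures are the $\alpha\delta_0$ with $0\le\alpha\le16\pi^2$, as in \cite{r1}. For $\vphi=-1-|x|^2$, they are $0$ and $16\pi^2\delta_0$. For $\vphi=|x|^2-1$, they are the $16\pi^2N\delta_0$ with $N\ge0$ any integer.

\subsection{Diffuse energy}
For $\vphi=-x_1^2(4-3x_1)$, the possible measures are the sums $\nu+16\pi^2\sum_{i=1}^nN_i\delta_{p_i}$. Here $\nu$ is an arbitrary finite nonnegative measure on $B\cap\{x_1=0\}$, the $p_i$ are arbitrary points of $B\cap\{x_1=8/9\}$, and the $N_i$ are arbitrary positive integers. For instance, $\nu$ may be a Cantor measure.

\subsection{Bubbles of both kinds}
Let $\vphi=-x_1^2(4-3x_1)-x_2^2-x_3^2-x_4^2$, $p=\frac89e_1$ and $\alpha\in(0,16\pi^2)$. The pair $(\vphi,\alpha\delta_0+16\pi^2\delta_p)$ is regular. After rescaling, the solutions of Proposition \ref{prop:reg} converge along a subsequence to a quadratic bubble at $0$ and to a logarithmic bubble at $p$.

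\section{Preliminary estimates and limit problems}\label{sec:prel}

Let $\Gamma(x)=-\frac1{8\pi^2}\ln|x|$, so that $\Delta^2\Gamma=\delta_0$, and let $\langle x\rangle=(1+|x|^2)^{1/2}$. We work in the Banach space
$$X=\Big\{f\in C^0(\rn):\ \|f\|:=\sup_{\rn}\langle x\rangle^7|f(x)|<+\infty\Big\},$$
and we write $m(f)=\int_{\rn}f\,dx$.

\medskip\noindent{\bf Step \ref{sec:prel}.1:} We collect the properties of logarithmic potentials that we need.

\begin{lem}\label{lem:pot}
For $f\in X$, the function $\Gamma*f$ is of class $C^3$ and
\begin{gather}
\Big|\Gamma*f(x)+\frac{m(f)}{8\pi^2}\ln\langle x\rangle\Big|+|\nabla\Gamma*f(x)|\le \frac{C\|f\|}{\langle x\rangle}\quad\hbox{for }x\in\rn,\label{pot:1}\\
|\nabla\Gamma*f(x)-m(f)\nabla\Gamma(x)|\le \frac{C\|f\|}{|x|^2}\quad\hbox{for }|x|\ge1,\label{pot:2}\\
\int_{\rn}f\,\nabla(\Gamma*f)\,dx=0,\qquad \int_{\rn}f\;x\cdot\nabla(\Gamma*f)\,dx=-\frac{m(f)^2}{16\pi^2}.\label{pot:3}
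\end{gather}
The identities \eqref{pot:3} also hold when $f$ is bounded with compact support.
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:pot}:} The derivatives of $\Gamma$ up to order three are locally integrable. This gives the regularity and the bounds for $|x|\le1$. For $|x|\ge1$, we integrate $\Gamma(x-y)-\Gamma(x)$ and $\nabla\Gamma(x-y)-\nabla\Gamma(x)$ against $f(y)$. Where $|y|\le|x|/2$, these kernels are $O(|y|/|x|)$ and $O(|y|/|x|^2)$. By scaling, the region $|y|\ge|x|/2$ contributes $O(\|f\||x|^{-3})$ and $O(\|f\||x|^{-4})$. This proves \eqref{pot:1} and \eqref{pot:2}. For \eqref{pot:3}, we symmetrize the double integrals, using that $\nabla\Gamma$ is odd and that $x\cdot\nabla\Gamma(x)=-1/(8\pi^2)$.\hfill$\Box$

\medskip\noindent{\bf Step \ref{sec:prel}.2:} We describe the logarithmic bubble as a fixed point with nonzero index. Let
$$W(x)=-\ln(1+|x|^2),\qquad F=96\,e^{4W}=96\langle x\rangle^{-8}.$$
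Then $\Delta^2W=F$ and $m(F)=16\pi^2$. By \eqref{pot:1} and Liouville's theorem, $W=\Gamma*F$. To remove translations, we set
$$\Pi f=-\frac1{16\pi^2}\sum_{i=1}^4\Big(\int_{\rn}x_if\,dx\Big)\partial_iF,\qquad \mathcal T(f)=96\,(I-\Pi)\,e^{4\Gamma*f}.$$
The map $\Pi$ is a bounded projection of $X$ onto the span of the $\partial_iF$, and $\mathcal T(F)=F$.

\begin{lem}\label{lem:log}
There is a closed ball $\mathcal U\subset X$ centered at $F$ with the following properties. For $f\in\mathcal U$, we have $e^{4\Gamma*f}\le C\langle x\rangle^{-15/2}$ and the matrix $\big(\int\partial_iF\,\partial_l(\Gamma*f)\,dx\big)_{i,l}$ is invertible. The map $\mathcal T:\mathcal U\to X$ is compact, $F$ is its only fixed point, and $\deg(I-\mathcal T,\mathcal U,0)=\pm1$.
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:log}:} Near $F$ we have $m(f)\ge15\pi^2$, so \eqref{pot:1} gives the decay. At $f=F$ the matrix is $\big(4\int F\,\partial_iW\partial_lW\big)$, a positive multiple of the identity, so it is invertible near $F$. The decay, the gradient bound in \eqref{pot:1} and Ascoli's theorem show that $\mathcal T$ is continuous and compact. Since $|\Gamma*h|\le C\|h\|\ln(2+|x|)$, it is differentiable at $F$, with $\mathcal T'(F)h=(I-\Pi)(4F\,\Gamma*h)$. By the Leray-Schauder index formula, it suffices to show that $I-\mathcal T'(F)$ is injective.

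Let $h=\mathcal T'(F)h$ and $\psi=\Gamma*h$. Then $\Pi h=0$ and $h=4F\psi-\lambda\cdot\nabla F$ for some $\lambda\in\rn$. By Fubini's theorem,
$$\int4F\psi\,\partial_iW=\int\partial_iF\;\Gamma*h=\int h\,\partial_iW .$$
Hence $\int(\lambda\cdot\nabla F)\,\partial_iW=0$ for all $i$, and $\lambda=0$.

Next let $\psi_0=1+x\cdot\nabla W=\frac{1-|x|^2}{1+|x|^2}$. The function $\Delta^2\psi_0=4F\psi_0=\hbox{div}(xF)$ has zero integral, so $\Gamma*(4F\psi_0)=\psi_0+1$ by \eqref{pot:1} and Liouville's theorem. Therefore
$$\int h\psi_0=\int4F\psi_0\;\Gamma*h=\int h(\psi_0+1),$$
that is $m(h)=0$. By \eqref{pot:1}, $\psi$ tends to $0$ at infinity.

The bounded solutions of $\Delta^2\psi=4F\psi$ are the linear combinations of $\psi_0$ and the $\partial_iW$ (see \cite{bdop}). Indeed, stereographic projection turns them into eigenfunctions of the Paneitz operator of $S^4$ for the eigenvalue $24$, a bounded point singularity being removable, and this operator equals $l(l+1)(l+2)(l+3)$ on spherical harmonics of degree $l$. As $\psi_0\to-1$ at infinity, we get $\psi=b\cdot\nabla W$ for some $b\in\rn$. Then $h=b\cdot\nabla F=\Pi h=0$.\hfill$\Box$

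\medskip\noindent{\bf Step \ref{sec:prel}.3:} For quadratic bubbles, an a priori bound replaces nondegeneracy. The argument is close to that of Wei-Ye \cite{weiye}. Given a negative definite quadratic form $Q$, we set
$$\mathcal S_Q(f)=\frac{e^{4(\Gamma*f+Q)}}{m\big(e^{4(\Gamma*f+Q)}\big)} .$$
By \eqref{pot:1}, the map $\mathcal S_Q:X\to X$ is continuous and compact on bounded sets.

\begin{lem}\label{lem:quad}
Let $\alpha\in(0,16\pi^2)$. There is $R>0$ such that $\|f\|<R$ whenever $f=\tau\mathcal S_Q(f)$ with $0\le\tau\le\alpha$. In particular, $\deg(I-\alpha\mathcal S_Q,\{\|f\|\le R\},0)=1$.
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:quad}:} We may assume that $\tau>0$. Then $f$ is positive with Gaussian decay, $m(f)=\tau$, and $\nabla f=4f\,\nabla(\Gamma*f+Q)$. We integrate the scalar product of this relation with $x$ and use \eqref{pot:3}. We find
\begin{equation}\label{moment}
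-2\int_{\rn}Qf\,dx=\tau-\frac{\tau^2}{16\pi^2}\le 4\pi^2 .
\end{equation}

We claim that $\sup f\le C$. Otherwise there are solutions $f_k$ with $\max f_k=f_k(x_k)=r_k^{-4}\to+\infty$. Define $v_k$ by $e^{4v_k(x)}=r_k^4f_k(x_k+r_kx)$. Then
$$v_k\le v_k(0)=0,\qquad\nabla v_k(0)=0,\qquad D^2v_k=(D^2\Gamma)*e^{4v_k}+r_k^2D^2Q .$$
Since $e^{4v_k}$ is bounded in $L^1\cap L^\infty$, the sequence $D^2v_k$ is bounded in $C^1(\rn)$. A subsequence of $(v_k)$ thus converges in $C^2_{loc}$ to some $v\le0$ with $\int e^{4v}\le\alpha$. As $D^2\Gamma$ tends to $0$ at infinity, we have $D^2v=(D^2\Gamma)*e^{4v}$. Hence $v$ solves \eqref{eq:entire} and $D^2v\to0$ at infinity, so that $v=o(|x|^2)$. Lin's theorem gives $\int e^{4v}=16\pi^2$, a contradiction. The claim follows.

The claim implies $\Gamma*f\le C$ on $\rn$. On $B$, \eqref{moment} gives
$$\Gamma*f\ge-\frac{1}{8\pi^2}\int_{\rn}\ln(1+|y|)f(y)\,dy\ge-C .$$
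Thus $f=\tau\mathcal S_Q(f)\le Ce^{4Q}$, which bounds $\|f\|$. The value of the degree follows by homotopy in $\tau$.\hfill$\Box$

\medskip\noindent{\bf Step \ref{sec:prel}.4:} The shape of a cluster of $N$ logarithmic bubbles is governed by
$$\Phi_{A,N}(\eta_1,\dots,\eta_N)=\frac12\sum_iA\eta_i\cdot\eta_i-2\sum_{i<l}\ln|\eta_i-\eta_l| ,$$
where $A$ is a symmetric $4\times4$ matrix and the $\eta_i\in\rn$ are distinct.

\begin{lem}\label{lem:cluster}
Assume that $N=1$ or that $A$ is not negative definite. There is a symmetric matrix $A'$ such that $\Phi_{A+\eps A',N}$ has a nondegenerate critical point for all small $\eps>0$.
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:cluster}:} If $N=1$, take $A'=I$. Otherwise choose orthonormal coordinates in which $A=\hbox{diag}(a_1,\dots,a_4)$ with $a_1\ge0$, and take $A'=\hbox{diag}(1,-1,-1,-1)$. The function $\frac12\sum t_i^2-2\sum_{i<l}\ln(t_l-t_i)$ attains its minimum on $\{t_1<\dots<t_N\}$ at some $t^*$. (This is Stieltjes' equilibrium problem for the zeros of Hermite polynomials.) Let $L\ge0$ be the symmetric $N\times N$ matrix of the quadratic form
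$$w\mapsto2\sum_{i<l}\frac{(w_i-w_l)^2}{(t^*_i-t^*_l)^2}.$$
With $b=a_1+\eps>0$, the points $\eta_i=b^{-1/2}t_i^*e_1$ form a critical point of $\Phi_{A+\eps A',N}$. The Hessian there has one diagonal block for each direction of $\rn$. These blocks are $b(I+L)$ and $(a_n-\eps)I-bL$ for $n=2,3,4$. So it is singular only if $a_n-\lambda a_1=\eps(1+\lambda)$ for some $n\ge2$ and some eigenvalue $\lambda\ge0$ of $L$. This excludes finitely many values of $\eps$.\hfill$\Box$

\section{The case of regular pairs}\label{sec:reg}

Here $\Omega$ is any bounded domain. Let $\mathcal K$ be the set of functions that are biharmonic, nonpositive and not identically zero on some connected open neighborhood of $\Ob$. A pair $(\vphi,\mu)$ is \emph{regular} if:

\smallskip
(R1) $\vphi\in\mathcal K$, its zero set $Z$ in $\Ob$ is a finite subset of $\Omega$, and $D^2\vphi$ is negative definite on $Z$;

(R2) $\mu=\sum_{z\in Z}\alpha_z\delta_z+16\pi^2\sum_{p\in P}N_p\delta_p$, where $P\subset\Omega\setminus Z$ is finite, $0<\alpha_z<16\pi^2$, and the $N_p$ are positive integers;

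(R3) $\Phi_{D^2\vphi(p),N_p}$ has a nondegenerate critical point for each $p\in P$.

\smallskip\noindent The sets $Z$ and $P$ may be empty. We do not require $\nabla\vphi$ to vanish on $P$.

\begin{prop}\label{prop:reg}
Let $(\vphi,\mu)$ be regular and let $V\in C^1(\Ob)$ be positive. For all large $\beta$ there exist $\omega_\beta\in C_c^\infty(\Omega)$ and $u_\beta\in C^4(\Omega)$ such that
$$\Delta^2u_\beta=Ve^{4\omega_\beta}e^{4u_\beta}\hbox{ in }\Omega$$
and such that, when $\beta\to+\infty$,
$$\frac{u_\beta}\beta\to\vphi\hbox{ in }L^1(\Omega),\qquad\Delta^2u_\beta\,dx\rightharpoonup\mu,\qquad\int_\Omega\Delta^2u_\beta\,dx\to\mu(\Omega).$$
Moreover, $\omega_\beta\to0$ in $C^{0,\gamma}(\Ob)$ for all $\gamma\in(0,1)$, and $\omega_\beta\equiv0$ if $\nabla\vphi=0$ on $P$.
\end{prop}

The rest of this section is the proof.

\medskip\noindent{\bf Step \ref{sec:reg}.1:} We introduce the unknowns. The logarithmic bubbles are indexed by $J=\{(p,i):p\in P,\ 1\le i\le N_p\}$. For $j=(p,i)$ we write $p_j=p$, and $j'\sim j$ means that $j'\ne j$ and $p_{j'}=p_j$. For $\eta=(\eta_j)_{j\in J}$, let
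$$\Phi(\eta)=\sum_{p\in P}\Phi_{D^2\vphi(p),N_p}(\eta_{(p,1)},\dots,\eta_{(p,N_p)}).$$
By (R3), there is a closed ball $\mathcal N$ in the domain of $\Phi$ whose center is a nondegenerate critical point, and which contains no other critical point.

For $z\in Z$, let $Q_z(y)=\frac12D^2\vphi(z)y\cdot y$, and let $R_z$ be given by Lemma \ref{lem:quad} for $Q_z$ and $\alpha_z$. We fix harmonic polynomials $g_z$ equal to $1$ at $z$ and to $0$ on $Z\setminus\{z\}$. One can take real parts of complex Lagrange polynomials on a plane onto which $Z$ projects injectively.

The unknown is $\mathbf x=\big(\rho_0,(f_z,t_z)_{z\in Z},(f_j,s_j)_{j\in J},\eta\big)$, where $\rho_0\in C^0(\Ob)$, $f_z,f_j\in X$, and $t_z,s_j$ are real. It ranges over the product $\mathcal O$ of closed balls defined by
$$\|\rho_0\|_\infty\le1,\quad\|f_z\|\le R_z,\quad|t_z|\le1,\quad f_j\in\mathcal U,\quad|s_j+\vphi(p_j)|\le\tfrac12|\vphi(p_j)|,\quad\eta\in\mathcal N .$$
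To each index $a\in Z\cup J$ we attach the mass $m_a=m(f_a)$, a center $\xi_a$, a scale $\eps_a$ and a cut-off radius $\ell_a$:
\begin{align*}
&\xi_z=z,&&\eps_z=\beta^{-1/2},&&\ell_z=\beta^{-2/5},\\
&\xi_j=p_j+\beta^{-1/2}\eta_j,&&\eps_j=e^{-\beta s_j},&&\ell_j=\ell:=\exp(-\beta^{1/10}).
\end{align*}
When an index $a$ is fixed, the variables $x$ and $y$ are related by $x=\xi_a+\eps_ay$.

Fix $\chi\in C_c^\infty(B_2(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B$. Let $\chi_a(x)=\chi((x-\xi_a)/\ell_a)$ and $\chi_0=1-\sum_a\chi_a$. For large $\beta$, the balls $B_{4\ell_a}(\xi_a)$ are disjoint and relatively compact in $\Omega$. We extend $\rho_0$ by zero outside $\Omega$, we set $\rho_a(x)=\eps_a^{-4}f_a(y)$, and we define
\begin{align}
u&=\beta\vphi+\ln\beta\sum_{z\in Z}t_zg_z+\Gamma*\Big(\rho_0+\sum_a\rho_a\Big),\label{def:u}\\
\omega(x)&=-\beta\sum_{j\in J}\chi\Big(\frac{x-\xi_j}{2\ell}\Big)\,\nabla\vphi(p_j)\cdot(x-\xi_j),\qquad\tilde V=Ve^{4\omega}.\nonumber
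\end{align}
The function $\omega$ cancels the gradient $\beta\nabla\vphi(p_j)$ on the support of $\chi_j$. We have $|\omega|\le C\beta\ell$ and $|\nabla\omega|\le C\beta$, whence
\begin{equation}\label{est:omega}
\|\omega\|_{C^{0,\gamma}(\Ob)}\le C\beta\ell^{1-\gamma}\to0\quad\hbox{for }0<\gamma<1 .
\end{equation}

\medskip\noindent{\bf Step \ref{sec:reg}.2:} We rewrite the equation $\Delta^2u=\tilde Ve^{4u}$ as a system for $\mathbf x$. Let
\begin{gather*}
H_a=u-\Gamma*\rho_a+\tfrac14\ln\tilde V,\qquad\Theta_a=H_a(\xi_a)+\Big(1-\frac{m_a}{8\pi^2}\Big)\ln\eps_a,\\
E_a(y)=\chi_a(x)\exp\big(4\big[\Gamma*f_a(y)+H_a(x)-H_a(\xi_a)\big]\big).
\end{gather*}
Since $\Gamma*\rho_a(x)=\Gamma*f_a(y)-\frac{m_a}{8\pi^2}\ln\eps_a$, we have
\begin{equation}\label{scaling}
\eps_a^4\,\big(\chi_a\tilde Ve^{4u}\big)(x)=e^{4\Theta_a}E_a(y).
\end{equation}
We consider the following system, in which $z\in Z$ and $j\in J$:
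\begin{gather}
\rho_0-\chi_0\tilde Ve^{4u}=0,\label{S0}\\
f_z-\alpha_z\frac{E_z}{m(E_z)}=0,\qquad\frac1{\ln\beta}\Big(\Theta_z+\frac14\ln\frac{m(E_z)}{\alpha_z}\Big)=0,\label{S1}\\
f_j-96(I-\Pi)E_j=0,\qquad\frac1\beta\Big(\Theta_j-\frac14\ln96\Big)=0,\label{S2}\\
-\frac1{\eps_j\sqrt\beta}\int_{\rn}E_j\,\nabla(\Gamma*f_j)\,dy=0.\label{S3}
\end{gather}
Let $\Psi_\beta(\mathbf x)$ be the collection of the left-hand sides. For fixed $\beta$, it depends continuously on $\mathbf x\in\mathcal O$. Moreover, $u$ is bounded in $C^1$ near $\Ob$, and the $E_a$ are bounded in $C^1$ and supported in a fixed ball. Hence $I-\Psi_\beta$ is compact on $\mathcal O$.

We claim that if $\Psi_\beta(\mathbf x)=0$, then $\Delta^2u=\tilde Ve^{4u}$ in $\Omega$. By \eqref{S2}, we have $96E_j=f_j+\lambda_j\cdot\nabla F$ for some $\lambda_j\in\rn$. We insert this in \eqref{S3} and use the first identity of \eqref{pot:3}. We get
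$$\int_{\rn}(\lambda_j\cdot\nabla F)\,\nabla(\Gamma*f_j)\,dy=0,$$
so $\lambda_j=0$ by Lemma \ref{lem:log}. Now \eqref{S1} and \eqref{S2} say that $f_a=e^{4\Theta_a}E_a$ for all $a$. By \eqref{scaling}, this means that $\rho_a=\chi_a\tilde Ve^{4u}$. Adding these relations to \eqref{S0} proves the claim. Elliptic regularity then gives $u\in C^4(\Omega)$.

\medskip\noindent{\bf Step \ref{sec:reg}.3:} We compute the limit of $\Psi_\beta$ when $\beta\to+\infty$. All estimates in this step are uniform for $\mathbf x\in\mathcal O$. By \eqref{pot:1} and \eqref{pot:2}, for $|x-\xi_a|\ge\eps_a$ we have
\begin{equation}\label{far}
\begin{aligned}
\Gamma*\rho_a(x)&=m_a\Gamma(x-\xi_a)+O(1),\\
\nabla\Gamma*\rho_a(x)&=m_a\nabla\Gamma(x-\xi_a)+O\big(\eps_a|x-\xi_a|^{-2}\big).
\end{aligned}
\end{equation}
Also, $\Gamma*\rho_0$ and its gradient are bounded on $\Ob$.

\smallskip\noindent{\it Step \ref{sec:reg}.3.1: away from the bubbles.} Let $x\in\Ob$ with $\chi_0(x)\ne0$. Then $|x-\xi_a|\ge\ell_a$ for all $a$. By (R1), $\beta\vphi(x)\le-c\beta^{1/5}$. By \eqref{far}, $|u(x)-\beta\vphi(x)|\le C\beta^{1/10}$. Therefore
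\begin{equation}\label{lim:0}
\chi_0\tilde Ve^{4u}\to0\hbox{ in }C^0(\Ob).
\end{equation}

\smallskip\noindent{\it Step \ref{sec:reg}.3.2: near a zero $z$.} On $B_{2\ell_z}(z)$, Taylor's formula gives $\beta\vphi(x)=Q_z(y)+O(\beta^{-1/5})$, and \eqref{far} gives $|\nabla(H_z-\beta\vphi)|\le C\ln\beta$. Hence, on this ball,
$$H_z(x)-H_z(z)=Q_z(y)+o(1),\qquad H_z(z)=t_z\ln\beta+O(1).$$
We have $\chi_z(x)=1$ for $|y|\le\beta^{1/10}$, and $|\Gamma*f_z(y)|\le C\ln(2+|y|)$. It follows that $c\le m(E_z)\le C$ and that
\begin{equation}\label{lim:z}
\big\|E_z-e^{4(\Gamma*f_z+Q_z)}\big\|\to0,\qquad\frac{\Theta_z}{\ln\beta}\to t_z+\frac12\Big(\frac{m_z}{8\pi^2}-1\Big).
\end{equation}

\smallskip\noindent{\it Step \ref{sec:reg}.3.3: near a center $\xi_j$.} On $B_{2\ell}(\xi_j)$ we have
$$\nabla(\beta\vphi+\omega)(x)=\beta\big(\nabla\vphi(x)-\nabla\vphi(p_j)\big)=\sqrt\beta\,D^2\vphi(p_j)\eta_j+O(1).$$
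We use \eqref{far} for the bubbles $j'\sim j$. All the remaining terms of $\nabla H_j$ are $O(\ln\beta)$. Thus, on this ball,
\begin{equation}\label{force}
\frac{\nabla H_j}{\sqrt\beta}=D_j+o(1),\qquad D_j:=D^2\vphi(p_j)\eta_j-\sum_{j'\sim j}\frac{m_{j'}}{8\pi^2}\,\frac{\eta_j-\eta_{j'}}{|\eta_j-\eta_{j'}|^2}.
\end{equation}
In particular $H_j(x)-H_j(\xi_j)=o(1)$ there. Moreover, $H_j(\xi_j)=\beta\vphi(p_j)+O(\sqrt\beta)$. Since $e^{4\Gamma*f_j}\le C\langle y\rangle^{-15/2}$ and $\ell/\eps_j\ge e^{c\beta}$, we get
\begin{equation}\label{lim:j}
\big\|E_j-e^{4\Gamma*f_j}\big\|\to0,\qquad\frac{\Theta_j}\beta\to\vphi(p_j)+\Big(\frac{m_j}{8\pi^2}-1\Big)s_j .
\end{equation}
Finally, we expand the identity $\int\nabla_yE_j\,dy=0$. The term containing $\nabla\chi_j$ is supported in $\{|y|\ge\ell/\eps_j\}$, so that
$$-\frac1{\eps_j}\int_{\rn}E_j\,\nabla(\Gamma*f_j)\,dy=\int_{\rn}E_j(y)\,\nabla H_j(x)\,dy+O\big(\ell^{-1}(\eps_j/\ell)^3\big).$$
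The error tends to $0$. By \eqref{force} and \eqref{lim:j}, the left-hand side of \eqref{S3} converges to $m(e^{4\Gamma*f_j})D_j$.

\medskip\noindent{\bf Step \ref{sec:reg}.4:} We conclude by computing a degree. By \eqref{lim:0}--\eqref{lim:j} and the last limit, $\Psi_\beta$ converges uniformly on $\mathcal O$ to a compact perturbation $\Psi_\infty$ of the identity. Its infinite-dimensional components are
\begin{equation}\label{L1}
\rho_0,\qquad f_z-\alpha_z\mathcal S_{Q_z}(f_z),\qquad f_j-\mathcal T(f_j),
\end{equation}
and its finite-dimensional components are
\begin{equation}\label{L2}
t_z+\frac12\Big(\frac{m_z}{8\pi^2}-1\Big),\qquad\vphi(p_j)+\Big(\frac{m_j}{8\pi^2}-1\Big)s_j,\qquad m(e^{4\Gamma*f_j})D_j .
\end{equation}
When the components \eqref{L1} vanish, we have $\rho_0=0$, $\|f_z\|<R_z$, $m_z=\alpha_z$ and $f_j=F$. In that case the components \eqref{L2} coincide with
\begin{equation}\label{L3}
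t_z+\frac12\Big(\frac{\alpha_z}{8\pi^2}-1\Big),\qquad\vphi(p_j)+s_j,\qquad\frac{\pi^2}6\nabla_{\eta_j}\Phi(\eta).
\end{equation}
The map \eqref{L3} depends only on $(t,s,\eta)$. It has exactly one zero in the allowed range, and this zero is interior and nondegenerate. So, if we keep \eqref{L1} and deform \eqref{L2} linearly into \eqref{L3}, no zero ever lies on $\partial\mathcal O$. The product formula and Lemmas \ref{lem:log} and \ref{lem:quad} give
$$\deg(\Psi_\infty,\mathcal O,0)=\pm1 .$$

By uniform convergence, $\Psi_\beta$ has a zero $\mathbf x_\beta\in\mathcal O$ for all large $\beta$. Let $u_\beta$ and $\omega_\beta$ be the corresponding functions $u$ and $\omega$. They solve the equation by Step \ref{sec:reg}.2. The assertions on $\omega_\beta$ follow from its definition and from \eqref{est:omega}.

Since $\Psi_\infty(\mathbf x_\beta)\to0$ and $I-\Psi_\infty$ is compact, every sequence $\beta\to+\infty$ has a subsequence along which $\mathbf x_\beta$ converges to a zero of $\Psi_\infty$. Hence $\rho_0\to0$ and $f_j\to F$, while $f_z$ is bounded in $X$ with $m_z=\alpha_z$. This proves that $\Delta^2u_\beta\,dx\rightharpoonup\mu$, with convergence of the total mass. The potential in \eqref{def:u} is bounded in $L^1(\Omega)$, so $u_\beta/\beta\to\vphi$ in $L^1(\Omega)$. Proposition \ref{prop:reg} is proved.\hfill$\Box$

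\smallskip\noindent The profiles can be read off from the proof. The function $\frac14\ln F$ is a logarithmic bubble. If $f$ is a limit of $f_z$, then $\frac14\ln f$ differs from $\Gamma*f+Q_z$ by a constant, so it is a quadratic bubble of energy $\alpha_z$.

\section{The general case}\label{sec:gen}

Let $\mathcal H$ be the space of the functions in $C^\infty(\rn)$ that are biharmonic near $\Ob$. In the first two steps, $\Omega$ is any bounded domain, $\vphi\in\mathcal K$, and
$$K=\{x\in\Ob:\vphi(x)=0\}.$$

\medskip\noindent{\bf Step \ref{sec:gen}.1:} We show that $K$ encloses no part of $\Omega$.

\begin{lem}\label{lem:K}
The set $K$ has Lebesgue measure zero, and no connected component of $\rn\setminus K$ is contained in $\Ob$.
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:K}:} The first assertion holds because $\vphi$ is analytic. Suppose that a component $G$ is contained in $\Ob$. Then $\partial G\subset K$. The points of $K$ are maxima of $\vphi$, so both $\vphi$ and $\nabla\vphi$ vanish on $\partial G$. With $d=\hbox{dist}(\cdot,\partial G)$, we get $|\vphi|\le Cd^2$ and $|\nabla\vphi|\le Cd$ in $G$.

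Take $\zeta_\eps\in C_c^\infty(G)$ equal to $1$ where $d\ge\eps$, with $|D^i\zeta_\eps|\le C\eps^{-i}$ for $i\le2$. Then $\Delta(\zeta_\eps\vphi)$ is uniformly bounded, and dominated convergence gives
$$0=\int_G\zeta_\eps\vphi\,\Delta^2\vphi\,dx=\int_G\Delta(\zeta_\eps\vphi)\,\Delta\vphi\,dx\to\int_G(\Delta\vphi)^2\,dx\quad\hbox{when }\eps\to0 .$$
So $\vphi$ is harmonic in $G$ and vanishes on $\partial G$. Hence $\vphi=0$ in $G$, which contradicts $G\cap K=\emptyset$.\hfill$\Box$

\medskip\noindent{\bf Step \ref{sec:gen}.2:} We can now remove all the zeros of $\vphi$ except finitely many chosen ones. The proof adapts the classical duality argument for the theorems of Runge and Hartogs-Rosenthal. For a finite set $Z$, we write $d_Z=\min\{1,\hbox{dist}(\cdot,Z)\}$, with $d_\emptyset=1$.

\begin{lem}\label{lem:runge}
Let $\Sigma\subset\Omega$ be finite and let $q_\sigma$, $\sigma\in\Sigma$, be biharmonic polynomials.

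\smallskip
(a) There is $g\in\mathcal H$ such that $g(x)-q_\sigma(x)=O(|x-\sigma|^5)$ at each $\sigma\in\Sigma$.

(b) Let $Z=\Sigma\cap K$. Assume that for each $z\in Z$ we have $q_z(z)=0$ and $q_z(x)\le-c|x-z|^4$ near $z$. Then $g$ can be chosen so that, for all small $\eps>0$, there is $c_\eps>0$ with
$$\vphi+\eps g\le-c_\eps\,d_Z^4\hbox{ on }\Ob .$$
In particular, $\vphi+\eps g\in\mathcal K$ and its zero set in $\Ob$ is $Z$.
\end{lem}

\noindent{\it Proof of Lemma \ref{lem:runge}:} Let $D$ be an open ball containing $\Ob$ and let $Y=C^4(\overline D)$. Let $Y_0$ be the subspace of the functions whose derivatives of order at most four all vanish on $\Sigma$. It is closed and has finite codimension. We regard $\mathcal H$ as a subspace of $Y$, and any $T\in Y^*$ as a compactly supported distribution of order at most four on $\rn$.

\smallskip\noindent{\it Step \ref{sec:gen}.2.1:} Assume that $T\in Y^*$ vanishes on $\mathcal H$, and that its restriction to $\rn\setminus\Sigma$ is a Radon measure supported in $K$. We claim that $T=\Delta^2w$ for a distribution $w$ supported in $\Sigma$.

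Let $w=\Gamma*T$. If $\psi\in C_c^\infty(\rn\setminus\Ob)$, then $\Gamma*\psi\in\mathcal H$, so $\langle w,\psi\rangle=T(\Gamma*\psi)=0$. Thus $w=0$ outside $\Ob$. On $\rn\setminus(K\cup\Sigma)$, the distribution $w$ is biharmonic, hence analytic. By Lemma \ref{lem:K}, every component of this set meets $\rn\setminus\Ob$, so $w$ vanishes on it. Outside $\Sigma$, $T$ is a measure, and therefore $w$ is a locally integrable function there. Since $K$ has measure zero, $w$ is supported in $\Sigma$, as claimed.

\smallskip\noindent{\it Step \ref{sec:gen}.2.2:} We prove (a). Let $f=\sum\zeta_\sigma q_\sigma-(1-\sum\zeta_\sigma)$, where the $\zeta_\sigma$ are cut-off functions with values in $[0,1]$, with small supports, and equal to $1$ near $\sigma$. We must show that $f$ belongs to the closed subspace $Y_0+\mathcal H$. If it does not, some $T\in Y^*$ vanishes on this subspace and satisfies $T(f)\ne0$. This $T$ is supported in $\Sigma$. By Step \ref{sec:gen}.2.1, $T(f)=\langle w,\Delta^2f\rangle=0$, a contradiction.

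\smallskip\noindent{\it Step \ref{sec:gen}.2.3:} We prove (b). If the supports of the $\zeta_\sigma$ are small enough, then $f\le-c\,d_Z^4$ on $K$. Every $\psi\in Y_0$ satisfies $|\psi|\le C\|\psi\|_Y\,d_Z^4$. So the convex set
$$\mathcal C=\{\psi\in Y_0:\ f+\psi<0\hbox{ on }K\setminus Z\}$$
is a neighborhood of $0$ in $Y_0$. By (a), the affine space $(\mathcal H-f)\cap Y_0$ is not empty. We claim that it meets $\mathcal C$.

Otherwise, the Hahn-Banach theorem provides a nonzero $T\in Y_0^*$ that is bounded above on $\mathcal C$ and vanishes on $\mathcal H\cap Y_0$. As $Y_0$ has finite codimension, $T$ extends to an element of $Y^*$ that vanishes on $\mathcal H$. If $\psi\in C_c^\infty(\rn\setminus\Sigma)$ is nonpositive on $K$, then $t\psi\in\mathcal C$ for all $t>0$, and so $T(\psi)\le0$. Hence the restriction of $T$ to $\rn\setminus\Sigma$ is a nonnegative measure supported in $K$. By Step \ref{sec:gen}.2.1, $T$ is supported in $\Sigma$. Being of order at most four, it vanishes on $Y_0$. This contradiction proves the claim.

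We thus have $g\in\mathcal H$ as in (a) with $g<0$ on $K\setminus Z$. Near $z\in Z$, we have $g(x)\le-c|x-z|^4$ by the assumption on $q_z$. So $g\le-c\,d_Z^4$ on a neighborhood of $K$. On the rest of $\Ob$ we have $\vphi\le-c$. The inequality in (b) follows. It shows that $\vphi+\eps g<0$ on $\partial\Omega$, and hence that $\vphi+\eps g\in\mathcal K$.\hfill$\Box$

\medskip\noindent{\bf Step \ref{sec:gen}.3:} We prove that regular pairs are dense. We say that $(\vphi_k,\mu_k)\to(\vphi,\mu)$ if $\vphi_k\to\vphi$ in $C^0_{loc}(\Omega)$, $\mu_k\rightharpoonup\mu$ and $\mu_k(\Omega)\to\mu(\Omega)$. This convergence is metrizable, so approximations can be performed one after another.

\begin{lem}\label{lem:dense}
Let $(\vphi,\mu)$ be a pair, and assume that $\Omega$ is convex or that $\vphi\in\mathcal K$. If {\rm(A)} holds, the pair is a limit of regular pairs. If {\rm(A)}, {\rm(B)} and {\rm(C)} hold, it is a limit of regular pairs that satisfy {\rm(B)}.
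\end{lem}

\noindent{\it Proof of Lemma \ref{lem:dense}:}

\smallskip\noindent{\it Step \ref{sec:gen}.3.1: reduction to finitely many atoms.} Restricting $\mu$ to large compact sets, we may assume that it has compact support. If $\Omega$ is convex, we take the origin in $\Omega$. We then replace $\vphi$ by $\vphi(\lambda\,\cdot)$ and $\mu$ by its image under $x\mapsto x/\lambda$, where $\lambda<1$ is close to $1$. Since $\Ob\subset\lambda^{-1}\Omega$, we may assume in all cases that $\vphi\in\mathcal K$.

The zeros of $\vphi$ at which $D^2\vphi$ is invertible are isolated, hence countable. We keep the mass of $\mu$ at finitely many of them and discard it at the others. The rest of the restriction of $\mu$ to $\{\vphi=0\}$ is carried by the set of degenerate zeros. We approximate it by a finite sum of Dirac masses placed in that set. Finally, we slightly decrease the weights at the zeros so that none of them belongs to $16\pi^2\nn$. These operations preserve each of (A), (B) and (C).

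Now $\mu=\sum_{z\in Z}\alpha_z\delta_z+16\pi^2\sum_{p\in P}N_p\delta_p$ with positive weights, where $Z\subset\{\vphi=0\}$ and $P\subset\{\vphi<0\}$ are finite subsets of $\Omega$. We call $z\in Z$ \emph{heavy} if $\alpha_z>16\pi^2$. From now on, Lemma \ref{lem:runge} is applied with $\Sigma=Z\cup P$.

\smallskip\noindent{\it Step \ref{sec:gen}.3.2: pairs without heavy zeros.} Assume that no zero is heavy. Assume also that for each $p\in P$, either $N_p=1$ or $D^2\vphi(p)$ is not negative definite. Let $A'_p$ be given by Lemma \ref{lem:cluster}. We apply Lemma \ref{lem:runge}(b) with
$$q_z(x)=-|x-z|^2,\qquad q_p(x)=\tfrac12A_p'(x-p)\cdot(x-p).$$
Then $(\vphi+\eps g,\mu)$ is regular for all small $\eps>0$. Since $\nabla g=0$ on $\Sigma$, it satisfies (B) whenever $(\vphi,\mu)$ does.

\smallskip\noindent{\it Step \ref{sec:gen}.3.3: the first assertion.} The open set $\{\vphi<0\}$ is dense in $\Omega$. From each atom we detach as many masses $16\pi^2$ as it contains, and we move them to distinct nearby points of this set. Step \ref{sec:gen}.3.2 applies to the resulting pair.

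\smallskip\noindent{\it Step \ref{sec:gen}.3.4: the second assertion.} Assume (A), (B) and (C). We argue by induction on the number of heavy zeros. If there is none, (C) allows us to apply Step \ref{sec:gen}.3.2. Otherwise, we shall split a heavy zero into a zero that is not heavy and a saddle point carrying a cluster.

By (C), $D^2\vphi(z)$ has a nontrivial kernel at each heavy zero $z$. For such a $z$, let $q_z$ be the polynomial \eqref{def:qstar}, written in orthonormal coordinates centered at $z$ with $e_1$ in this kernel. Let $q_z=-|x-z|^2$ at the other points of $Z$, and let $q_p=0$ for $p\in P$. The perturbation given by Lemma \ref{lem:runge}(b) preserves (A), (B) and (C), because the heavy zeros remain degenerate. We may therefore assume that
\begin{equation}\label{isolated}
\vphi\le-c\,d_Z^4\hbox{ on }\Ob .
\end{equation}

Fix a heavy zero $z$ and a unit vector $e$ with $D^2\vphi(z)e=0$. By Lemma \ref{lem:runge}(a), there are $g_1,g_2\in\mathcal H$ whose Taylor polynomials of order four are $((x-z)\cdot e)^2$ and $1$ respectively at $z$, and are zero at the other points of $\Sigma$. Let $U\subset\Omega$ be a closed ball centered at $z$, containing no other point of $\Sigma$, on which $g_2\ge1/2$. For $\eps>0$, consider the continuous function
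$$t\mapsto\max_U\,(\vphi+\eps g_1-tg_2).$$
It is positive at $t=0$, since $(\vphi+\eps g_1)(z+se)=\eps s^2+O(|s|^3)$. It is nonpositive at $t=2\eps\max_U|g_1|$. So it vanishes at some $t_\eps\in(0,C\eps]$. We set $\vphi_\eps=\vphi+\eps g_1-t_\eps g_2$.

On $\Ob\setminus U$ we have $|g_1|+|g_2|\le C\,d_Z^4$. With \eqref{isolated}, this shows that $\vphi_\eps\in\mathcal K$ for small $\eps$. By construction, $\vphi_\eps$ has a zero $z_\eps\in U$, and $z_\eps\to z$ by \eqref{isolated}. At the point $z$,
$$\vphi_\eps(z)=-t_\eps<0,\qquad\nabla\vphi_\eps(z)=0,\qquad D^2\vphi_\eps(z)e\cdot e=2\eps>0 .$$
At the other points of $\Sigma$, $\vphi_\eps$ agrees with $\vphi$ up to order four.

Write $\alpha_z=16\pi^2N+\alpha$ with $N\in\nn$ and $0<\alpha<16\pi^2$. Let $\mu_\eps$ be obtained from $\mu$ by replacing $\alpha_z\delta_z$ with $16\pi^2N\delta_z+\alpha\delta_{z_\eps}$. The pair $(\vphi_\eps,\mu_\eps)$ has the form obtained in Step \ref{sec:gen}.3.1, satisfies (A), (B) and (C), and has one heavy zero fewer. It converges to $(\vphi,\mu)$ when $\eps\to0$. This completes the induction.\hfill$\Box$

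\medskip\noindent{\bf Step \ref{sec:gen}.4: Proof of Theorems \ref{thm:main} and \ref{thm:C0}.} Only $(ii)\Rightarrow(iii)$ remains to be proved. Let $(\vphi_k,\mu_k)\to(\vphi,\mu)$ be regular pairs given by Lemma \ref{lem:dense}. For each $k$ we apply Proposition \ref{prop:reg} to $(\vphi_k,\mu_k)$, with $V=V_k$ for Theorem \ref{thm:main} and with $V=1$ for Theorem \ref{thm:C0}.

We choose $\beta_k\ge k$ so large that the resulting functions $u_k$ and $\omega_k$ satisfy
$$\|\beta_k^{-1}u_k-\vphi_k\|_{L^1(\Omega)}\le\frac1k,\qquad\|e^{4\omega_k}-1\|_{C^{0,k/(k+1)}(\Ob)}\le\frac1k,$$
and that $\Delta^2u_k\,dx$ is within $1/k$ of $\mu_k$ for a fixed distance defining the convergence of measures used in Step \ref{sec:gen}.3. Then $u_k/\beta_k\to\vphi$ in $L^1_{loc}(\Omega)$ and $\Delta^2u_k\,dx\rightharpoonup\mu$, with convergence of the total mass.

In Theorem \ref{thm:main}, the regular pairs satisfy (B). So $\omega_k\equiv0$ and $u_k$ solves $(E)$ with the prescribed $V_k$. In Theorem \ref{thm:C0}, $u_k$ solves $(E)$ with $V_k=e^{4\omega_k}$. In both cases $V_k\to1$ uniformly, and \eqref{hyp:nrj} follows from the convergence of the total mass.\hfill$\Box$

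\smallskip\noindent If $\Omega$ is an arbitrary domain and $\Omega'\subset\subset\Omega$ is a subdomain, then $\vphi$ belongs to the class $\mathcal K$ of $\Omega'$. The same proof then gives the local statement announced in the introduction.

\section{The radial case without energy bound}\label{sec:rad}

We prove Theorem \ref{thm:radial}. Let $\delta\in(0,1)$ and $\delta'=(1+\delta)/2$. We take $k$ so large that $\frac12\le V_k\le2$ on $\overline B_{\delta'}(0)$, and we drop the index $k$. With $r=|x|$ and $w=-\Delta u$, equation $(E)$ reads
\begin{equation}\label{ode}
(r^3u')'=r^3w,\qquad(r^3w')'=r^3Ve^{4u}.
\end{equation}
As in \cite{r1}, we start from the monotonicity of $u$. We have $w'\ge0$ on $[0,\delta']$. Hence, if $u'(r)>0$ for some $r$, then $w$ and $u'$ are positive on $[r,\delta']$. Let $\tau$ be the largest number in $[0,\delta]$ such that $u'\le0$ on $[0,\tau]$.

\medskip\noindent{\bf Step \ref{sec:rad}.1:} We bound the energy of $B_\delta(0)\setminus B_\tau(0)$, by an argument of Keller-Osserman type. We may assume that $\tau<\delta$. Then $u'$, $w$ and $w'$ are nonnegative on $[\tau,\delta']$. Four integrations of \eqref{ode} give $c_0=c_0(\delta)>0$ such that
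$$u(r+t)\ge u(r)+c_0t^4e^{4u(r)}\quad\hbox{for }\delta\le r\le r+t\le\delta' .$$
Let $r_0=\delta$ and $r_{i+1}=r_i+c_0^{-1/4}e^{-u(\delta)-i}$. By induction, $u(r_i)\ge u(\delta)+i$ as long as $r_i\le\delta'$. Since $u$ is bounded on $[0,\delta']$, some $r_i$ exceeds $\delta'$. Hence $\delta'-\delta\le2c_0^{-1/4}e^{-u(\delta)}$. It follows that $u\le u(\delta)\le C(\delta)$ on $[\tau,\delta]$, which gives the desired bound.

\medskip\noindent{\bf Step \ref{sec:rad}.2:} We bound $M=\int_{B_\tau(0)}Ve^{4u}dx$. We may assume that $\tau>0$, and then that $\tau=1$ after replacing $u$ by $u(\tau\,\cdot)+\ln\tau$. Let $f=Ve^{4u}$ on $B$ and $f=0$ elsewhere, and let $\theta=M^{-1}\int|x|^2f\,dx$.

The function $u-\Gamma*f$ is radial and biharmonic in $B$, so it equals $b_0+b|x|^2$ for some constants $b_0$ and $b$. The mean value formula for biharmonic functions gives
$$\Gamma*f(x)=-\frac M{8\pi^2}\Big(\ln r+\frac\theta{4r^2}\Big)\quad\hbox{for }r\ge1 .$$
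Thus $u'(1)\le0$ means that $2b\le\frac M{8\pi^2}(1-\frac\theta2)$. With \eqref{pot:3}, we obtain
\begin{equation}\label{rad:1}
-\int_Bf\;x\cdot\nabla u\,dx=\frac{M^2}{16\pi^2}-2b\theta M\ge\frac{M^2}{16\pi^2}(1-\theta)^2 .
\end{equation}
On the other hand, $x\cdot\nabla u\le0$ and $\frac12\le V\le2$ in $B$. An integration by parts then yields
\begin{equation}\label{rad:2}
-\int_Bf\;x\cdot\nabla u\,dx\le-2\int_Be^{4u}\,x\cdot\nabla u\,dx\le2\int_Be^{4u}\,dx\le4M .
\end{equation}
Both $1-r^2$ and $e^{4u}$ are nonincreasing in $r$, and the mean of $1-r^2$ over $B$ is $1/3$. By Chebyshev's integral inequality,
$$(1-\theta)M\ge\frac12\int_B(1-r^2)e^{4u}\,dx\ge\frac16\int_Be^{4u}\,dx\ge\frac M{12}.$$
With \eqref{rad:1} and \eqref{rad:2}, this gives $M\le(96\pi)^2$. The estimate of Theorem \ref{thm:radial} follows.

\medskip\noindent{\bf Step \ref{sec:rad}.3:} Assume finally that $(u_k)$ blows up in $B$. We claim that it blows up in every $B_\delta(0)$. Suppose instead that a subsequence converges in $C^3_{loc}(B_\delta(0))$. On each larger ball $B_{\delta_1}(0)$ with $\delta_1<1$, its energy is bounded. No further subsequence can blow up there, since the analytic function $\vphi$ given by Theorem H would vanish on $B_\delta(0)$. A diagonal subsequence therefore converges in $C^3_{loc}(B)$, a contradiction.

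So \cite[Theorem 1.1]{r1} applies to $u_k(\delta\,\cdot)+\ln\delta$ for every $\delta\in(0,1)$. Its conclusions are local and invariant under this rescaling. Letting $\delta\to1$ along a diagonal subsequence, we obtain them on $B$. This ends the proof of Theorem \ref{thm:radial}.\hfill$\Box$

\end{document}
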